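\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\E}{{\rm E}}
\newcommand{\Pb}{{\rm P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sU}{\mathsf U}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sF}{\mathsf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\tM}{\widetilde M}
\newcommand{\tB}{\widetilde B}
\newcommand{\te}{\widetilde\eta}
\newcommand{\eps}{\varepsilon}

\title{Wilks' theorem and diagnostic checking\\ for large dimensional vector autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

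\begin{document}
\maketitle

\begin{abstract}
Let $x_t$ be a stable $p$-dimensional vector autoregression of order $d$, observed over $n$ periods, with $p$ and $n$ growing proportionally. The coefficient matrices and the innovation covariance are unknown, and the innovations need only $4+\epsilon$ moments. We prove a joint central limit theorem for the likelihood ratio statistics of the lags beyond $d$. If the traces of the powers of the companion matrix are $o(\sqrt n)$, these statistics are asymptotically independent and behave like Wilks' statistic in a Gaussian regression with exogenous design. The order $\sqrt n$ is sharp. Beyond it the size of the test can tend to one, even for independent AR(1) components. We then show that the parameter-free limit is restored by running the regressions on a subset of the Fourier frequencies whose power sums match those traces, and that this subset can be chosen from the data. This gives a diagnostic test with asymptotically exact size and explicit local power. It needs no sparsity, low rank or commutativity of the fitted coefficients, and it applies once $n/p$ exceeds an explicit constant.
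\end{abstract}

\noindent{\bf Keywords:} large sample covariance matrices; central limit theorem; Wilks' theorem; diagnostic checking; high-dimensional time series.

\noindent{\sl MSC 2020}: Primary 62M10, 62H10; secondary 60B20.

\section{Introduction}

The chi-square approximations of multivariate analysis fail when the dimension $p$ is comparable to the sample size $n$. Random matrix theory repairs many of them, chiefly through central limit theorems (CLTs) for linear spectral statistics, starting with Bai and Silverstein (2004). For a regression with exogenous design, Bai et al.\ (2013) obtained in this way a normal limit for Wilks' likelihood ratio. Later work allows for dependence. Li, Li and Yao (2018) proved a joint CLT for several sample covariance matrices built from the same data, with commuting population covariances. Ren et al.\ (2026) treat general separable models. Hazarika and Paul (2026) treat sums of independent separable components with simultaneously diagonalizable scale matrices.

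The motivation of Li, Li and Yao (2018) was model diagnostics for high-dimensional time series. They tested whether an observed series with identity covariance is white noise. Tests for white noise with a general covariance are given by Chang et al.\ (2017), Li et al.\ (2019) and Chang et al.\ (2026). Checking a model, however, means examining the residuals of a \emph{fitted} model. In fixed dimension the effect of fitting is classical (Quenouille, 1949; Hosking, 1980; Tiao and Box, 1981). When $p$ is proportional to $n$, an unrestricted vector autoregression (VAR) has as many coefficients as data points, up to a constant factor, and the estimation error is not negligible.

The closest results in this regime concern cointegration (Onatski and Wang, 2018; Bykhovskaya and Gorin, 2022a,b). Bykhovskaya and Gorin (2022b) obtain first-order limits when the coefficient matrices of the error correction form have rank $o(p)$. They obtain a limiting null distribution when these matrices vanish and the errors are Gaussian. We know of no earlier null distribution for the likelihood ratio diagnostics of a VAR with general coefficients in this regime.

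This paper supplies one. Fix integers $q>d\ge0$ and consider the stationary process
\begin{equation}\label{model}
x_t=a_0+\sum_{j=1}^qA_jx_{t-j}+\Xi z_t ,
\end{equation}
where $\Xi$ is an invertible $p\times p$ matrix and $z_t$ has independent standardized entries. The adequacy of a VAR($d$) is the hypothesis
\[
H_0:\quad A_{d+1}=\dots=A_q=0,
\]
with $a_0,A_1,\dots,A_d,\Xi$ unknown. Let $\widehat\Sigma_k$ be the residual covariance matrix of a least squares fit of order $k$. The Gaussian likelihood ratio statistics of the successive lags are, up to a factor $n$,
\begin{equation}\label{LR}
\cL_k=\log\det\widehat\Sigma_{k-1}-\log\det\widehat\Sigma_k,\qquad d<k\le q .
\end{equation}
Their sum is also a portmanteau statistic for the residuals of the VAR($d$) fit. Indeed, if the estimate of $A_d$ is invertible, adding $q-d$ lagged residuals to the regression is the same as adding the lags $d+1,\dots,q$.

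Let $\tau_j$ be the trace of the $j$th power of the companion matrix. We prove three results.
\begin{enumerate}
\item If $\max_j|\tau_j|=o(\sqrt n)$, the $\cL_k$ are asymptotically independent and normal, with the means and variances of Wilks' statistic for an exogenous Gaussian design. The coefficient matrices may have full rank, and the kurtosis of the innovations plays no role (Theorem~\ref{t1}).
\item The order $\sqrt n$ cannot be improved. For $A_1=\vartheta I$ with fixed $\vartheta\ne0$, the test based on this limit rejects a correct model with probability tending to one (Theorem~\ref{t2}).
\item For general coefficients, the same limit holds if the regressions use only a set $\cF$ of Fourier frequencies with $\sum_{\theta\in\cF}e^{{\rm i}j\theta}=\tau_j+o(\sqrt n)$ (Theorem~\ref{t1}). Such a set can be found from the data, which gives a feasible test (Theorem~\ref{t3}).
\end{enumerate}

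Several ingredients are borrowed. Regression over a set of frequencies is the band spectrum regression of Engle (1974). The search for a pivotal limit was guided by the independence of the Verblunsky coefficients of a Haar unitary matrix (Killip and Nenciu, 2004), and by the use of Haar matrices in Bykhovskaya and Gorin (2022a,b). Our CLT for log-determinants uses the cumulant expansions of Lytova and Pastur (2009) along a characteristic flow, as in von Soosten and Warzel (2019). Fredholm determinants appear in such CLTs in Hachem, Loubaton and Najim (2008). The new points are the matching condition on $\cF$, the cancellation of all nuisance parameters under it, and the selection of $\cF$.

Section~\ref{s2} states the joint CLT and its sharpness. Section~\ref{s3} constructs the test. The proofs are in Section~\ref{s4}, and Section~\ref{s5} discusses what remains open. The appendices contain the quoted tools and a determinant computation.

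\section{Joint CLT for the likelihood ratio statistics $\{\cL_k\}_{d<k\le q}$}\label{s2}

\subsection{Preliminary knowledge on regression over a set of frequencies}

We observe $x_{1-q},\dots,x_n$ and write $X_j=(x_{1-j},\dots,x_{n-j})$. A \emph{frequency set} $\cF$ is a subset of $\{2\pi j/n\}$, taken modulo $2\pi$, that is invariant under $\theta\mapsto-\theta$. Let $m=\#\cF$. Let $J$ be a real $n\times m$ matrix whose columns are an orthonormal basis of the span of the vectors $(\cos t\theta)_{t}$ and $(\sin t\theta)_{t}$, $\theta\in\cF$.

Define $n\widehat\Sigma_k$ as the matrix of residual sums of squares and products in the regression of $X_0J$ on $X_1J,\dots,X_kJ$, and define $\cL_k$ by \eqref{LR}. The set of all frequencies gives ordinary least squares without intercept. Removing the frequency $0$ gives ordinary least squares with intercept.

Let $\Sigma_k$ be the error covariance of the best linear predictor of $x_t$ from $k$ lags. Put $\mathcal I_k=\log\det\Sigma_{k-1}-\log\det\Sigma_k\ge0$, which vanishes for $k>d$ under $H_0$. Let $\mathbb A$ be the $qp\times qp$ companion matrix of $\Xi^{-1}A_1\Xi,\dots,\Xi^{-1}A_q\Xi$, and put
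\[
\tau_j=\tr\mathbb A^j,\qquad \psi(\theta)=2\sum_{j\ge1}\tau_j\cos j\theta .
\]
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. All parameters may depend on $n$, except $d$, $q$, the law of $z_{it}$ and the constants $K_0$ and $\zeta\in(0,1)$ below.

\begin{description}
\item[Assumption (a)] The entries $z_{it}$ are real and i.i.d., with mean $0$, variance $1$ and $\E|z_{it}|^{4+\epsilon}<\infty$ for some $\epsilon>0$. Their fourth cumulant is denoted by $\kappa_4$.
\item[Assumption (b)] $c_n=p/n\ge1/K_0$, and $\|\mathbb A^l\|\le K_0\zeta^l$ for all $l\ge0$.
\item[Assumption (c)] $\beta_n=\sum_{j>d}\|\Xi^{-1}A_j\Xi\|_1=o(\sqrt n)$.
\item[Assumption (d)] $\cF$ is nonrandom, $m\ge(q+1)p+n/K_0$, and $0\notin\cF$ unless $a_0=0$.
\end{description}
Assumption (c) holds under $H_0$, where $\beta_n=0$. It also admits alternatives, for instance those in which the omitted matrices $\Xi^{-1}A_j\Xi$ have rank $o(p)$ and bounded Frobenius norm.

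\subsection{Main results}

Put $\nu_k=m-kp$, $h(\nu)=(\nu-\frac12)\log\nu$, and
\begin{equation}\label{musig}
\mu_k=h(\nu_{k-1})-2h(\nu_k)+h(\nu_{k+1}),\qquad
\sigma_k^2=2\log\frac{\nu_k^2}{\nu_{k-1}\nu_{k+1}} .
\end{equation}
With $D=\lceil\log^2n\rceil$, the \emph{defect} of $\cF$ is
\[
\Delta(\cF)=\max_{1\le j\le D}\Big|\sum_{\theta\in\cF}e^{{\rm i}j\theta}-\tau_j\Big| .
\]

\begin{theorem}\label{t1}
Under Assumptions (a)--(d), if $\Delta(\cF)=o(\sqrt n)$, then
\begin{equation}\label{clt}
\Big(\frac{\cL_k-\mathcal I_k-\mu_k}{\sigma_k}\Big)_{d<k\le q}\xrightarrow{d}\mathcal N(0,I_{q-d}).
\end{equation}
In particular, \eqref{clt} holds for ordinary least squares whenever $\max_j|\tau_j|=o(\sqrt n)$.
\end{theorem}

\begin{remark}\rm
The numbers \eqref{musig} are the asymptotic mean and variance of minus the logarithm of Wilks' lambda with $p$ responses, $p$ tested regressors and $\nu_k$ residual degrees of freedom. The trace condition covers coefficient matrices of rank $o(\sqrt n)$. It also covers full-rank examples, such as $d=1$ with $A_1$ a multiple of a cyclic permutation matrix. Since the theorem holds along every sequence of parameters, it is uniform over the parameters allowed by the assumptions.
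\end{remark}

The simplest autoregression already shows what happens when the traces are larger. For $|\vartheta|<1$ let $\chi(y)$ be the larger root of $(\chi-1)(\chi-\vartheta^2)=\vartheta^2c_n^2/y^2$, and put
\[
\gamma_k(\vartheta)=\int_{1-kc_n}^{1-(k-1)c_n}\log\frac{\chi(y)}{\chi(y+c_n)}\,dy .
\]

\begin{theorem}\label{t2}
Let $d=1$, $a_0=0$, $A_1=\vartheta_nI_p$ and $A_j=0$ for $j>1$. Let $\cF$ contain all frequencies, and let Assumptions (a)--(d) hold. Then
\[
\cL_k-\mu_k-n\gamma_k(\vartheta_n)=O_P(1),\qquad 2\le k\le q,
\]
and $\gamma_k(\vartheta_n)/\vartheta_n^2$ lies between two positive constants when $\vartheta_n\neq0$. If $\vartheta_n\to0$, then \eqref{clt} holds with $n\gamma_k(\vartheta_n)$ in place of $\mathcal I_k$.
\end{theorem}

Here $\max_j|\tau_j|=p|\vartheta_n|$. So in this family, the test that compares $(\cL_k-\mu_k)/\sigma_k$ with an upper normal quantile has the nominal asymptotic size if and only if $\max_j|\tau_j|=o(\sqrt n)$. Its size tends to one when $\max_j|\tau_j|/\sqrt n\to\infty$.

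\section{Application to high dimensional diagnostic checking}\label{s3}

To use Theorem~\ref{t1} for general coefficients, we need a frequency set with small defect. Its density must be a constant plus $\psi/n$, and a density cannot exceed one. This leads to the following condition.
\begin{description}
\item[Assumption (e)] $(q+1)p+\max_\theta\psi(\theta)\le n-n/K_0$.
\end{description}
Under $H_0$ we have $|\tau_j|\le dp\zeta^j$. Assumption (e) therefore holds, for a suitable $K_0$, as soon as
\[
\liminf \frac np>q+1+\frac{2d\zeta}{1-\zeta}.
\]

For an even function $r$ with values in $[0,1]$, put $R_j=\sum_{i=1}^jr(2\pi i/n)$. Let $\cF(r)$ consist of the frequencies $\pm2\pi j/n$, $1\le j<n/2$, for which $\lfloor R_j\rfloor>\lfloor R_{j-1}\rfloor$. The set is chosen in two steps.

\medskip\noindent\emph{Step 1: estimation of the traces.} A \emph{candidate} is a vector $b\in\mathbb Z^D$ such that
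\[
r_b(\theta)=\frac1n\Big\{(q+1)p+2\sum_{j=1}^Db_j\cos j\theta\Big\}
\]
takes values in $[0,1]$. Let $J$ correspond to $\cF(r_b)$. Let $\mathbf P_b$ be the $n\times n$ orthogonal projection on the vectors in the range of $J$ that are orthogonal to all rows of $X_1,\dots,X_q$. This is the residual projection of the VAR($q$) fit. Let $\widehat\tau$ be a candidate that minimizes
\begin{equation}\label{crit}
{\rm cr}(b)=\max_{1\le a\le2D}\Big|\sum_{t=1}^{n-a}(\mathbf P_b)_{t+a,t}\Big| .
\end{equation}
In words, we choose the frequencies so that the residual degrees of freedom are spread evenly over the circle.

\medskip\noindent\emph{Step 2: rounding.} Let $v_n=\sqrt n/\log n$, and let $\omega$ be uniform on $[0,1]$ and independent of the data. Put
\[
\widetilde\tau_j=v_n\lfloor\widehat\tau_j/v_n+\omega\rfloor,\qquad
\widetilde\psi(\theta)=2\sum_{j=1}^D\widetilde\tau_j\cos j\theta,\qquad
\widehat\cF=\cF\Big(\big\{1-(\max\widetilde\psi-\widetilde\psi)/n\big\}_+\Big).
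\]
This is a randomized form of Le Cam's device of discretizing a preliminary estimator.

\medskip
Compute $\cL_k$, $\mu_k$ and $\sigma_k$ with $\widehat\cF$. Let $Z_{\alpha_0}$ be the upper $\alpha_0$-quantile of the standard normal law. The test is
\begin{equation}\label{test}
\text{\emph{Reject $H_0$ if}}\quad\sum_{k=d+1}^q(\cL_k-\mu_k)>Z_{\alpha_0}\Big(\sum_{k=d+1}^q\sigma_k^2\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{t3}
Under Assumptions (a), (b), (c) and (e), the convergence \eqref{clt} holds for the data-driven set $\widehat\cF$. The test \eqref{test} rejects with probability
\[
\Pb\Big\{\mathcal N(0,1)>Z_{\alpha_0}-\frac{\log\det\Sigma_d-\log\det\Sigma_q}{\sigma}\Big\}+o(1),
\]
where $\sigma^2$ is $\sum_{k>d}\sigma_k^2$ evaluated at $m=n-\max\psi$. In particular its size tends to $\alpha_0$.
\end{theorem}

\begin{remark}\label{r2}\rm
The proof shows that any candidate with ${\rm cr}(b)\le\sqrt n/\log^4n$ may replace the minimizer. The output of any search algorithm can thus be checked before it is used.
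\end{remark}

\begin{remark}\rm
For Gaussian data, the coding method of Besag (1974) gives an exact test, by regressing every $(q+1)$th observation on its $2q$ neighbours. It keeps a fraction $1/(q+1)$ of the equations and relies on Gaussianity. The test \eqref{test} keeps a fraction $1-\max\psi/n+o(1)$, which is close to one when $p/n$ is small.
\end{remark}

\section{Proofs of the main theorems}\label{s4}

The letter $K$ denotes positive constants that do not depend on $n$ or $\cF$. For matrices, $O(\cdot)$ refers to the operator norm and $O_1(\cdot)$ to the trace norm. We put $\langle A,B\rangle=n^{-1}\tr A^\top B$. For a function $g$ on the circle, $\int g$ is its mean and $\widehat g_a$ are its Fourier coefficients. The Toeplitz and circulant matrices of size $n$ with symbol $g$ are $T_n(g)$ and $C_n(g)$, and $T(g)$ is the Laurent operator on $\ell^2(\mathbb Z)$.

\subsection{Proof of Theorem \ref{t1}}

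\subsubsection{Sketch of the proof of Theorem \ref{t1}}

The statistics do not change when $x_t$ is replaced by $\Xi^{-1}(x_t-\E x_t)$, so we take $\Xi=I$ and $a_0=0$. By (b), the moving average coefficients of $x_t$ have norms at most $K\zeta^l$. Its spectral density lies between $K^{-1}I$ and $KI$.

A \emph{window} $w$ is a set of $s$ consecutive lags in $\{0,\dots,q\}$. The empty window is allowed. Stack $x_{t-j}$, $j\in w$, into a vector $y_t$ of dimension $P=sp$ and covariance $\Gamma$, and write
\[
\Gamma^{-1/2}y_t=\sum_{l\ge0}U_lz_{t-l},\qquad\|U_l\|\le K\zeta^l .
\]
Regard $U=(U_l)$ as a map from $\ell^2(\mathbb Z;\mathbb R^p)$ to $\mathbb R^P$, with $U_l=0$ for $l<0$. Then $UU^\top=I$, and $\Pi=U^\top U$ is a projection. Let $S$ be the shift on $\ell^2(\mathbb Z;\mathbb R^p)$ that increases $l$ by one. Indexing the innovations by $\alpha=(i,t)$, put
\[
Y=n^{-1/2}\Gamma^{-1/2}(y_1,\dots,y_n)J=\sum_\alpha z_\alpha Y_\alpha,\qquad
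Y_\alpha=n^{-1/2}\sum_lU_le_i\,e_{t+l}^\top J ,
\]
where $e_{t+l}=0$ unless $1\le t+l\le n$. Let $L_w=\log\det YY^\top$. By the Schur complement formula,
\begin{equation}\label{ell}
\ell_k:=\log\det\widehat\Sigma_k-\log\det\Sigma_k=L_{[0,k]}-L_{[1,k]},\qquad \cL_k-\mathcal I_k=\ell_{k-1}-\ell_k .
\end{equation}

Objects attached to a second window $w'$ carry a prime. Put $\sU_a=US^aU'^\top$, so that $\|\sU_a\|\le K\zeta^{|a|}$. Put $\sJ_a=J^\top\mathsf N_aJ$ with $\mathsf N_a=\sum_te_{t+a}e_t^\top$. Direct summation gives
\begin{equation}\label{eta}
\eta(B):=\sum_\alpha Y_\alpha BY_\alpha'^\top=\sum_{a\in\mathbb Z}\langle\sJ_a,B\rangle\sU_a,\qquad
\te(B):=\sum_\alpha Y_\alpha^\top BY'_\alpha=\sum_{a\in\mathbb Z}\langle\sU_a,B\rangle\sJ_a .
\end{equation}
Both maps are bounded from the norm $n^{-1}\|\cdot\|_1$ to the operator norm. When only one window is involved we take $w'=w$, and the maps then preserve positivity. Define
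\[
\Lambda(B,\tB)=-\log\det B-\log\det\tB+\tr B\eta(\tB)+\tr\tB-m-P .
\]

\begin{lemma}\label{l1}
Assume (a), (b) and $m\ge P+n/K$. For large $n$ the system
\begin{equation}\label{sys}
M^{-1}=\eta(\tM),\qquad\tM^{-1}=I+\te(M)
\end{equation}
has a unique positive definite solution, and its eigenvalues lie in $[1/K,K]$. Put $\Lambda_w=\Lambda(M,\tM)$. If $(B,\tB)$ has eigenvalues in $[1/K,K]$ and solves \eqref{sys} up to $O(\xi)$, with $\xi$ small, then
\[
B=M+O(\xi),\qquad\tB=\tM+O(\xi),\qquad\Lambda(B,\tB)=\Lambda_w+O(n\xi^2).
\]
\end{lemma}

For two windows define operators on $\ell^2(\mathbb Z)$ by
\[
\mathcal A(a,b)=\langle\sU_b,M\sU_aM'\rangle,\qquad\mathcal B(a,b)=\langle\sJ_b,\tM\sJ_a\tM'\rangle,\qquad\cK_{ww'}=\mathcal A\mathcal B .
\]
Let $\sF$ be the flip $a\mapsto-a$ on $\ell^2(\mathbb Z)$, and put $R_\alpha=MY_\alpha\tM Y_\alpha^\top$.

\begin{lemma}\label{l2}
Assume (a), (b) and (d). The quantities
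\begin{align}
\mathfrak m_w&=-\frac12\sum_{j\ge1}\frac1j\tr(\cK_{ww}^j\sF)-\frac{\kappa_4}2\sum_\alpha\tr R_\alpha^2,\label{mean}\\
\mathfrak c_{ww'}&=-2\log\det(I-\cK_{ww'})+\kappa_4\sum_\alpha\tr R_\alpha\,\tr R'_\alpha\label{cov}
\end{align}
are bounded. For fixed real $\lambda_w$,
\[
\E\exp\Big\{{\rm i}\sum_w\lambda_w(L_w-\Lambda_w)\Big\}=\exp\Big\{{\rm i}\sum_w\lambda_w\mathfrak m_w-\frac12\sum_{w,w'}\lambda_w\lambda_{w'}\mathfrak c_{ww'}\Big\}+o(1).
\]
\end{lemma}

The three quantities $\Lambda_w$, $\mathfrak m_w$ and $\mathfrak c_{ww'}$ depend on the autoregressive coefficients. The next lemma shows that this dependence cancels in \eqref{ell} when the defect is small. Put $\eps_s=\nu_s/n$.

\begin{lemma}\label{l3}
Assume (a), (b), (d) and $\xi:=\{1+\Delta(\cF)+\beta_n\}/n\to0$. Let $d\le k'\le k\le q$. Then
\begin{equation}\label{center}
\Lambda_{[0,k]}-\Lambda_{[1,k]}=\nu_k\log\eps_k-\nu_{k+1}\log\eps_{k+1}-p+O(n\xi^2).
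\end{equation}
Up to $o(1)$, the mean that \eqref{mean} assigns to $\ell_k$ and the covariance that \eqref{cov} assigns to $(\ell_k,\ell_{k'})$ are
\begin{equation}\label{mc}
\frac12\log\frac{\eps_{k+1}}{\eps_k}-\frac{\kappa_4c_n}2\qquad\text{and}\qquad2\log\frac{\eps_{k'}}{\eps_{k'+1}}+\kappa_4c_n .
\end{equation}
\end{lemma}

Under the hypotheses of Theorem~\ref{t1} we have $n\xi^2\to0$. The covariance in \eqref{mc} depends only on the smaller index, so the differences $\ell_{k-1}-\ell_k$ are asymptotically uncorrelated. The terms in $\kappa_4$ cancel in these differences, whose means and variances are \eqref{musig}. The $\sigma_k$ are bounded above and below, and \eqref{clt} follows. For ordinary least squares, $\sum_{\theta\in\cF}e^{{\rm i}j\theta}$ is $0$ or $-1$ for $1\le j\le D$, which gives the last assertion.

\subsubsection{Proof of Lemma \ref{l1}}

\emph{Step 1: sums over $\alpha$.} Put
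\[
V_\alpha=\begin{pmatrix}0&Y_\alpha\\Y_\alpha^\top&0\end{pmatrix},\qquad\cS(B)=\sum_\alpha V_\alpha BV'_\alpha .
\]
We have $\|V_\alpha\|_1\le Kn^{-1/2}\zeta^{(1-t)_+}$ for $t\le n$, and $V_\alpha=0$ for $t>n$. Hence
\begin{equation}\label{V}
\sum_\alpha\|V_\alpha\|_1^k\le Kn^{2-k/2},\qquad k\ge1 .
\end{equation}
The geometric decay in $t$ justifies applying results on finitely many variables to our infinite sums, by passing to the limit.

A \emph{word of degree $k$} is a product of traces $\tr(B_1V_\alpha B_2V_\alpha\cdots)$ with $k$ factors $V_\alpha$ in total, possibly from different windows. The $B_j$ may be random. They do not depend on $\alpha$ and have norm at most $K$. We claim:
\begin{itemize}
\item[(i)] $\sum_\alpha|\tr BV_\alpha|^2\le K\|B\|_F^2/n$ for every $B$;
\item[(ii)] the sum over $\alpha$ of a word of degree 3 is $O(n^{-1/2})$;
\item[(iii)] the sum over $\alpha$ of a word of degree 4 changes by $O(1/n)$ if the off-diagonal blocks of all $B_j$ are deleted;
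\item[(iv)] the diagonal blocks of $\cS(B)$ are $\eta(B_{22})$ and $\te(B_{11})$, and its off-diagonal blocks are $O(\|B\|/n)$.
\end{itemize}
To see this, expand each $Y_\alpha$ and fix the lags $l_1,\dots,l_k$. The bounds below carry a summable factor $K\zeta^{l_1+\dots+l_k}$, and $t$ ranges over at most $n$ values. A word becomes $n^{-k/2}$ times a sum of products of $k$ entries. Each entry depends on $i$ alone, or on $t$ alone, or is \emph{mixed}, that is, of the form $(U_l^\top B_{12}J^\top)_{i,t+l'}$ or its analogue with $B_{21}^\top$. The number of mixed entries has the parity of $k$.

A matrix of mixed entries has operator norm at most $K\|B\|$ and Frobenius norm at most $K\|B\|_F$. This gives (i). By the Cauchy--Schwarz inequality, a product with at least two mixed entries sums to $O(n)$. A product with exactly one sums to a bilinear form in two vectors of norm $O(\sqrt n)$, which is again $O(n)$. This gives (ii) and (iii). Finally,
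\[
\sum_\alpha Y_\alpha B_{21}Y'_\alpha=n^{-1}\sum_{l,l'}U_lU_{l'}'^\top B_{21}^\top\sJ_{l-l'},
\]
which gives (iv).

\medskip\noindent\emph{Step 2: truncation and the extreme eigenvalues.} Choose $\delta>0$ with $(\frac12-\delta)(4+\epsilon)>2$. With probability tending to one, $|z_{it}|\le n^{1/2-\delta}$ for all $i$ and $-n<t\le n$. The variable truncated at this level has mean $o(n^{-3/2})$ and variance $1+o(1/n)$. We replace every $z_\alpha$ by its truncated and standardized version. We claim that for these variables, and some $\gamma>0$,
\begin{equation}\label{good}
\Pb(\Omega)\ge1-e^{-n^\gamma},\qquad\Omega=\{K^{-1}I\le YY^\top\le KI\}.
\end{equation}
The lags $l\ge n$ contribute exponentially little. So, given \eqref{good}, the replacement changes $Y$ by $o_P(1/n)$ in norm, simultaneously for all $\cF$, and changes $L_w$ by $o_P(1)$. From now on $|z_\alpha|\le2n^{1/2-\delta}$.

We first prove \eqref{good} for Gaussian entries. The triangle inequality over $l$ gives $\E\|Y\|\le K$. Gaussian concentration then gives $\|Y\|\le K$ outside probability $e^{-n}$.

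For a unit vector $\varphi$, the vector $\sqrt n\,Y^\top\varphi$ has covariance $J^\top T_n(g)J$. Here $g\ge g_0/K$, where $g_0$ is a nonnegative trigonometric polynomial of degree at most $q$ and mean one. The matrix $J^\top T_n(g_0)J$ differs by rank at most $2q$ from $J^\top C_n(g_0)J$, whose eigenvalues are $g_0(\theta)$, $\theta\in\cF$. The set $\{g_0\le x\}$ has at most $q+1$ arcs. By compactness, its measure tends to zero as $x\to0$, uniformly in $g_0$. Hence at least $m'\ge P+n/K$ eigenvalues of the covariance exceed a positive constant, and $\Pb(\|Y^\top\varphi\|\le2v)\le(Kv)^{m'}$.

Take a union bound over a $(v/K)$-net of the sphere with at most $(3K/v)^P$ points. The resulting bound is $K^nv^{n/K}$, which is at most $e^{-n}$ for a small constant $v$. So the smallest singular value of $Y$ is at least $v$ outside probability $2e^{-n}$.

For general entries, apply Lemma~\ref{a2} to $\diag(0,-I)+\sum z_\alpha V_\alpha$. The eigenvalues of this matrix are $-1$ and the roots $x$ of $x(x+1)=\varsigma^2$, where $\varsigma$ runs over the $P$ singular values of $Y$. So $\Omega$ says that the spectrum is bounded and bounded away from zero. By Step 1 the parameters in Lemma~\ref{a2} are at most $K$, $Kn^{-1/2}$ and $Kn^{-\delta}$, in that order. Taking $x=n^{\delta/4}$ there proves \eqref{good}. It also follows that $\eta(I)=\E YY^\top\ge I/K$.

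\medskip\noindent\emph{Step 3: concentration of the resolvent.} Let $u\in[0,1]$. Let $Q_1,Q_2$ be nonrandom with $(1-u)I/K\le Q_1\le KI$ and $I\le Q_2\le KI$. Put
\[
H=\diag(Q_1,-Q_2)+\sqrt u\sum_\alpha z_\alpha V_\alpha,\qquad G=H^{-1}.
\]
Then $G_{11}=(Q_1+uYQ_2^{-1}Y^\top)^{-1}\ge0$, $G_{22}\le0$, and $\|G\|\le K$ on $\Omega$. The last bound persists when one $z_\alpha$ is varied over its range, since this changes $Y$ by $O(n^{-\delta})$.

We tacitly add $n^{-3}I$ to $Q_1$. Then $\|G\|\le n^3$ everywhere, so $\Omega^c$ contributes less than any power of $n$ to the expectations below. On $\Omega$ this changes $G$ by $O(n^{-3})$. We do not display these errors.

Let $\phi$ be a scalar or vector function of the $z_\alpha$. Suppose that on $\Omega$ its second derivative in $z_\alpha$ has norm at most $K\|V_\alpha\|_1^2$ over the range of $z_\alpha$. Use the Efron--Stein inequality (Lemma~\ref{a3}) with $\phi_\alpha=\phi|_{z_\alpha=0}$, and Taylor's formula. The derivative at $z_\alpha=0$ is independent of $z_\alpha$, so by \eqref{V}
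\[
\E\|\phi-\E\phi\|^2\le K\sum_\alpha\E\|\partial_\alpha\phi\|^2+K .
\]
By (i), for nonrandom $B,B'$ of norm at most one and dimensions $O(n)$,
\begin{equation}\label{var}
{\rm Var}(\tr BG)\le K,\qquad{\rm Var}(\tr BGB'G')\le K,\qquad\sum_j{\rm Var}\{(BGB')_{jj}\}\le K .
\end{equation}
For the last bound, take for $\phi$ the vector of diagonal entries. Each entry satisfies $\sum_\alpha|\partial_\alpha\phi_j|^2\le K/n$, and the second derivative of the vector is bounded by that of $G$ in Frobenius norm.

\medskip\noindent\emph{Step 4: the equation for $\E G$.} Apply Lemma~\ref{a1} with $k=2$ to each $\E\{z_\alpha\tr BV_\alpha G\}$. By (ii) and \eqref{V},
\[
\sqrt u\sum_\alpha\E\{z_\alpha\tr BV_\alpha G\}=-u\,\E\tr\{B\cS(G)G\}+O(1)
\]
uniformly in $\|B\|\le1$. By (iv), \eqref{eta} and \eqref{var}, we may replace $\cS(G)$ by the diagonal blocks of $\cS(\E G)$ at a cost $O(1)$. Since $HG=I$, we obtain
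\begin{equation}\label{sd}
\diag\{Q_1+u\eta(-\E G_{22}),\,-N_0\}\,\E G=I+O_1(1),\qquad N_0=Q_2+u\te(\E G_{11}).
\end{equation}
Here $I\le N_0\le KI$, so $-\E G_{22}=N_0^{-1}+O_1(1)$. The first block in \eqref{sd} is therefore $Q_1+u\eta(N_0^{-1})+O(1/n)$. It is bounded below because $\eta(I)\ge I/K$. Hence $\E G_{11}=\{Q_1+u\eta(N_0^{-1})\}^{-1}+O_1(1)$ and $\E G_{12}=O_1(1)$. It follows that
\[
N_0=\Phi(N_0)+O(1/n),\qquad\Phi(N):=Q_2+u\te\big[\{Q_1+u\eta(N^{-1})\}^{-1}\big].
\]

\medskip\noindent\emph{Step 5: stability.} We use the part metric of Thompson (1963). Let $\lambda(N,N')$ be the least $\lambda\ge1$ with $N\le\lambda N'$ and $N'\le\lambda N$. If $N\le\lambda N'$, then $\Phi(N)-Q_2\le\lambda\{\Phi(N')-Q_2\}$, and so $\Phi(N)\le\lambda\Phi(N')-(\lambda-1)I$. Thus, if $K_1$ bounds both $\Phi(N)$ and $\Phi(N')$,
\begin{equation}\label{contr}
\lambda\{\Phi(N),\Phi(N')\}-1\le(1-1/K_1)\{\lambda(N,N')-1\}.
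\end{equation}
In particular $\Phi$ has at most one fixed point.

Suppose that $N'$ has eigenvalues in $[1/K,K]$ and $\Phi(N')=N'+O(\xi)$. By \eqref{contr}, for a large constant $K_2$ and small $\xi$, $\Phi$ maps the compact convex set $\{N:\lambda(N,N')\le1+K_2\xi\}$ into itself. By Brouwer's theorem, the fixed point exists and equals $N'+O(\xi)$. By Step 4 this applies to $N'=N_0$ with $\xi=1/n$.

The choice $u=1$, $Q_1=0$, $Q_2=I$, $N=\tM^{-1}$ gives all assertions of the lemma except the last. The last one follows from Taylor's formula, since \eqref{sys} says that $(M,\tM)$ is a critical point of $\Lambda$. \qed

\subsubsection{Proof of Lemma \ref{l2}}

For each window take $Q_1=(1-u)M^{-1}$ and $Q_2=I+(1-u)\te(M)$, and put $\bM=\diag(M,-\tM)$. By \eqref{sys},
\[
H=\bM^{-1}+u\cS(\bM)+\sqrt u\sum_\alpha z_\alpha V_\alpha,\qquad\tr\bM\cS(\bM)=-2P .
\]
The fixed point of $\Phi$ is $\tM^{-1}$ for every $u$. So Steps 4 and 5 give
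\begin{equation}\label{one}
\E G=\bM+O_1(1).
\end{equation}
This and all estimates below are uniform in $u$.

\medskip\noindent\emph{Step 1: the operator $\cK$.} The operators $\mathcal A$ and $\mathcal B$ are Gram matrices. We have $|\mathcal A(a,b)|\le K\zeta^{|a|+|b|}$, so $\mathcal A$ has bounded trace. Also $\|\mathcal B\|\le K$, since $\|\sum x_a\mathsf N_a\|_F^2\le n\sum x_a^2$.

Put $E_\alpha=M^{1/2}Y_\alpha\tM^{1/2}$. By \eqref{sys}, $\sum E_\alpha E_\alpha^\top=I$ and $\sum E_\alpha^\top E_\alpha=I-\tM\le(1-1/K)I$. By the Cauchy--Schwarz inequality, the map $\mathcal E:B\mapsto\sum E_\alpha BE_\alpha'^\top$ satisfies $\|\mathcal E\|^2\le1-1/K$ for the Frobenius norm.

By \eqref{eta}, $\mathcal E=\mathfrak u\mathfrak j^*$, where $\mathfrak ux=\sum x_aM^{1/2}\sU_aM'^{1/2}$ and $\mathfrak jx=\sum x_a\tM^{1/2}\sJ_a\tM'^{1/2}$. Since $\mathcal A=\mathfrak u^*\mathfrak u$ and $\mathcal B=\mathfrak j^*\mathfrak j$,
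\begin{equation}\label{gap}
\|\mathcal A^{1/2}\mathcal B\mathcal A^{1/2}\|\le1-1/K,\qquad\|\cK^j\|_1\le K(1-1/K)^j .
\end{equation}
Together with \eqref{V}, this shows that \eqref{mean} and \eqref{cov} are bounded.

\medskip\noindent\emph{Step 2: two resolvents.} Let $B=\diag(\sU_a,0)$ and $Z=\E\,GBG'$. Start from $HGBG'=BG'$ and expand as in the derivation of \eqref{sd}. The derivative falling on $G$ gives $\cS(G)GBG'$, and the derivative falling on $G'$ gives $\cS(GBG')G'$. Using (iv), \eqref{var} and \eqref{one}, we get
\[
Z_{11}=M\{\sU_a+u\eta(Z_{22})\}M'+O_1(\zeta^{|a|}),\qquad Z_{22}=u\tM\te(Z_{11})\tM'+O_1(\zeta^{|a|}).
\]
These equations are solved by a Neumann series in $u^2\mathcal E^*\mathcal E$, which converges in Frobenius norm. By \eqref{var}, the variables $\Psi_{ww'}(a,b)=\langle\sJ_b,G_{21}\sU_aG'_{12}\rangle$ therefore satisfy
\begin{equation}\label{two}
\E\big|\Psi_{ww'}(a,b)-\{u\cK_{ww'}(I-u^2\cK_{ww'})^{-1}\}(a,b)\big|\le K\zeta^{|a|}n^{-1/2}.
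\end{equation}
Expanding $Y_\alpha$ gives the identities
\begin{equation}\label{psi}
\sum_\alpha\tr(GV_\alpha)\tr(G'V'_\alpha)=4\sum_a\Psi_{ww'}(a,a),\qquad\sum_\alpha\tr(G_{21}Y_\alpha)^2=\sum_a\Psi_{ww}(a,-a).
\end{equation}
Here and below $\tr(B)^j$ means the trace of $B^j$.

\medskip\noindent\emph{Step 3: interpolation.} Put $L_w(u)=\log|\det H|+uP$. Then $L_w(1)=L_w+P$ and $L_w(0)=-\log\det M-\log\det\tM=\Lambda_w+P$. Let
\[
\phi=\exp\Big[{\rm i}\sum_w\lambda_w\{L_w(u)-L_w(0)\}\Big].
\]
Let $\partial_\alpha$ now denote the derivative in $\sqrt uz_\alpha$, so that $\partial_\alpha^jL_w=(-1)^{j-1}(j-1)!\tr(GV_\alpha)^j$. Apply Lemma~\ref{a1} with $k=3$. The third derivatives contribute $O(n^{-1/2})$ by (ii). The remainder is $O(n^{-\delta})$, by \eqref{V} and $\E|z_\alpha|^5\le Kn^{1/2-\delta}$. Thus
\[
\frac{d}{du}\E\phi={\rm i}\sum_w\lambda_w\E\big[\phi\{\tr G\cS(\bM)+P\}\big]+\frac12\sum_\alpha\E\partial_\alpha^2\phi+\frac{\kappa_4u}{12}\sum_\alpha\E\partial_\alpha^4\phi+o(1).
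\]

In the first two terms, the coefficient of ${\rm i}\lambda_w\phi$ is, with $G^\circ=G-\bM$,
\[
\tr G\cS(\bM)+P-\tfrac12\tr G\cS(G)=-\tfrac12\tr G^\circ\cS(G^\circ)=-\tr G^\circ_{11}\eta(G^\circ_{22})-\sum_\alpha\tr(G_{21}Y_\alpha)^2 .
\]
The first term on the right is $-n\sum_a\langle\sU_a,G_{11}^\circ\rangle\langle\sJ_a,G_{22}^\circ\rangle$. It is $O(1/n)$ in $L^1$ by \eqref{var} and \eqref{one}. The second term is given by \eqref{psi} and \eqref{two}. So is the coefficient of $-\frac12\lambda_w\lambda_{w'}\phi$.

In the fourth derivative, (iii) lets us delete the off-diagonal blocks of $G$. This removes all traces of odd degree. The remaining terms are averages over $(i,t)$ of products of entries $(U_l^\top G_{11}U_{l'})_{ii}$ and $(JG_{22}J^\top)_{t+l,t+l'}$. The sum of the absolute values along a diagonal of a matrix is at most its trace norm. So, by \eqref{one} and the last bound in \eqref{var}, we may replace $G$ by $\bM$ at a cost $o(1)$ for fixed lags. The sum over lags is dominated by a geometric series. After this replacement $\partial_\alpha^2L_w$ becomes $2\tr R_\alpha$ and $\partial_\alpha^4L_w$ becomes $-12\tr R_\alpha^2$. We arrive at
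\begin{align*}
\frac d{du}\E\phi=\E\phi\cdot\Big[&-{\rm i}u\sum_w\lambda_w\Big\{\tr\cK_{ww}(I-u^2\cK_{ww})^{-1}\sF+\kappa_4\sum_\alpha\tr R_\alpha^2\Big\}\\
&-u\sum_{w,w'}\lambda_w\lambda_{w'}\Big\{2\tr\cK_{ww'}(I-u^2\cK_{ww'})^{-1}+\kappa_4\sum_\alpha\tr R_\alpha\tr R'_\alpha\Big\}\Big]+o(1).
\end{align*}
The bracket is nonrandom and bounded, and $\phi=1$ at $u=0$. Integrating over $[0,1]$ proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{l3}}\label{s414}

\emph{Step 1: the autoregressive structure.} Let $\Pi_s$ be the projection $\Pi$ for the lags $0,\dots,s-1$, for any $s\ge0$. Shifting a window by one lag conjugates $\Pi$ by $S$. Let $\Pi_\circ$ be the projection on the coordinate $l=0$. Orthogonalizing $x_t$ against $s$ lags gives $\Pi_{s+1}=\Pi^{(s)}+S\Pi_sS^{-1}$, where $\Pi^{(s)}$ is the projection for the prediction error.

This error equals $z_t$ plus $\sum_{j>s}A_j$ applied to the residual of $x_{t-j}$ on the lags $1,\dots,s$. For $s\ge d$ it is therefore $z_t+\sum_{l\ge1}B_lz_{t-l}$, with $\|B_l\|_1\le K\beta_n\zeta^l$ and $\|B_l\|\le K\zeta^l$. Hence
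\begin{equation}\label{markov}
\Pi_{s+1}=\Pi_\circ+S\Pi_sS^{-1}+\Theta_s,\qquad\|(\Theta_s)_{ll'}\|_1\le K\beta_n\zeta^{l+l'},\qquad s\ge d ,
\end{equation}
and $\Theta_s=0$ for $s\ge q$.

For a window of size $q$ and $a>0$ we have $\sU_a=\Gamma^{-1/2}\mathbb A^a\Gamma^{1/2}$, so $\tr\sU_{\pm a}=\tau_a$. By \eqref{markov}, every window of size $s\ge d$ has $\tr\sU_a=\tau_{|a|}+O(\beta_n\zeta^{|a|})$ for $a\ne0$. Put
\[
\rho=(m+\psi)/n,\qquad W=\{J^\top T_n(\rho)J\}^{-1}.
\]
Then
\begin{equation}\label{teI}
\eps_sI+\te(I)=W^{-1}+\sum_{a\ne0}O(\beta_n\zeta^{|a|}/n)\,\sJ_a ,
\end{equation}
with no error term when $s\ge q$.

For $s=q$ we have $\rho-\eps_q=n^{-1}\|\sum_lU_le^{{\rm i}l\theta}\|_F^2$, so $\rho\ge\eps_q\ge1/K$. The function $\rho$ is bounded and analytic in a fixed strip. Hence the Fourier coefficients of $\rho$, $\rho^{-1}$ and $\rho^{-2}$ decay geometrically, uniformly in $n$.

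\medskip\noindent\emph{Step 2: the solution of \eqref{sys}.} The matrix $\mathsf N_a$ differs from a cyclic shift by $O_1(|a|)$. So $T_n(\rho)=C_n(\rho)+O_1(1)$. Since $JJ^\top$ is circulant,
\begin{equation}\label{W}
JWJ^\top=JJ^\top C_n(1/\rho)+O_1(1).
\end{equation}
Define the bounded sequences
\[
f_a=\frac1n\sum_{\theta\in\cF}\cos a\theta-\widehat\rho_a,\qquad\widetilde f_a=\frac1n\sum_{\theta\in\cF}\frac{\cos a\theta}{\rho(\theta)}-\delta_{a0}.
\]
They are the Fourier coefficients of a signed measure and of its quotient by $\rho$. Together with \eqref{W}, this gives
\begin{equation}\label{conv}
\widetilde f=f*\widehat{(1/\rho)},\qquad f=\widetilde f*\widehat\rho,\qquad\langle\sJ_a,W\rangle=\delta_{a0}+\widetilde f_a+O\Big(\frac{1+|a|}n\Big).
\end{equation}
Now $f_0=0$, and $|f_a|\le\xi$ for $|a|\le D$. Hence $\sum_a\zeta^{|a|}|\langle\sJ_a,W\rangle-\delta_{a0}|\le K\xi$, and so $\eta(W)=I+O(\xi)$. With \eqref{teI}, this shows that $(\eps_s^{-1}I,\eps_sW)$ solves \eqref{sys} up to $O(\xi)$. By Lemma~\ref{l1},
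\begin{equation}\label{sol}
M=\eps_s^{-1}I+O(\xi),\qquad\tM=\eps_sW+O(\xi).
\end{equation}
Also, by \eqref{teI}, $\tr\eta(W)+\eps_s\tr W=m+O(\beta_n\xi)$. Therefore
\[
\Lambda_w=\Lambda(\eps_s^{-1}I,\eps_sW)+O(n\xi^2)=-\log\det W-\nu_s\log\eps_s-sp+O(n\xi^2).
\]
The matrix $W$ does not depend on the window, and \eqref{center} follows.

\medskip\noindent\emph{Step 3: the fourth cumulant.} By \eqref{sol}, $R_\alpha$ may be replaced by
\[
Y_\alpha WY_\alpha^\top=n^{-1}\sum_{l,l'}(JWJ^\top)_{t+l,t+l'}\,U_le_ie_i^\top U_{l'}^\top .
\]
For fixed $l,l'$, \eqref{W} shows that $(JWJ^\top)_{t+l,t+l'}$ tends to $\delta_{ll'}$ in mean absolute value over $t$. Let $\Pi^{[i]}$ be the matrix with entries $e_i^\top U_l^\top U_{l'}e_i$, indexed by $l,l'$. By dominated convergence over the lags,
\[
\sum_\alpha\tr R_\alpha^2=\frac1n\sum_{i=1}^p\|\Pi^{[i]}\|_F^2+o(1),\qquad
\sum_\alpha\tr R_\alpha\tr R'_\alpha=\frac1n\sum_{i=1}^p\tr\Pi^{[i]}\,\tr\Pi'^{[i]}+o(1).
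\]
By \eqref{markov}, passing from the window $[1,k]$ to $[0,k]$ adds to $\Pi^{[i]}$ a single entry $1$ at $(0,0)$, where the row and column were zero. The contribution of $\Theta_k$ to these averages is $O(\beta_n/n)$. This gives the terms $-\kappa_4c_n/2$ and $\kappa_4c_n$ in \eqref{mc}.

The other terms in \eqref{mc} come from the Fredholm determinants, which are computed in Appendix~\ref{appB}. \qed

\subsection{Proof of Theorem \ref{t2}}

Write $\vartheta=\vartheta_n$, $c=c_n$ and $z=e^{{\rm i}\theta}$. By (b), $|\vartheta|\le\zeta$. For a window of size $s\ge1$ put
\[
x=1-cs,\qquad y=x+c,\qquad\varsigma=\chi(y)/x,\qquad b=\vartheta/(\varsigma y).
\]
Since $\chi\ge1$, we have $|b|\le|\vartheta|$. Comparing coefficients and using the equation for $\chi$ gives
\begin{equation}\label{ar}
|1-\vartheta z|^2=\varsigma\{y|1-bz|^2-c(1-b^2)\}.
\end{equation}

Let $\mathsf b=\varsigma\,T_s(|1-bz|^{-2})^{-1}$ and $v=(1,z,\dots,z^{s-1})^\top$. The innovations decomposition of a scalar AR(1) process gives
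\[
v^*\mathsf bv=\varsigma\{1-b^2+(s-1)|1-bz|^2\},\qquad\det\mathsf b=\varsigma^s(1-b^2).
\]
Take $B=\Gamma^{1/2}(\mathsf b\otimes I_p)\Gamma^{1/2}$. By \eqref{eta} and \eqref{ar}, $I+\te(B)=T_n(g)$ with
\[
g=1+\frac{c\,v^*\mathsf bv}{|1-\vartheta z|^2}=\frac{\varsigma|1-bz|^2}{|1-\vartheta z|^2}.
\]
Put $\tB=T_n(g)^{-1}$, which is $C_n(1/g)+O_1(1)$. Then
\[
\eta(\tB)=\Gamma^{-1/2}\big\{T_s(g^{-1}|1-\vartheta z|^{-2})\otimes I_p\big\}\Gamma^{-1/2}+O(1/n)=B^{-1}+O(1/n).
\]
So Lemma~\ref{l1} applies with $\xi=1/n$, and $\Lambda_w=\log\det T_n(g)-\log\det B-P+O(1/n)$. By Lemma~\ref{a4}, $\log\det T_n(g)=n\log\varsigma+O(\vartheta^2)$. Also $\det\Gamma=(1-\vartheta^2)^{-p}$ for every $s$. Up to a term that does not depend on $s$,
\[
\Lambda_w=nF(x)+O(\vartheta^2+1/n),\qquad F(x)=x\log\varsigma-c\log(1-b^2)+x .
\]

Now treat $x$ as a real variable. Differentiate \eqref{ar} in $x$, divide by $\varsigma|1-bz|^2$, and average over the circle. Since $\int\log|1-bz|^2=0$ and $\int|1-bz|^{-2}=1/(1-b^2)$, we get
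\[
x(\log\varsigma)'+1+2cbb'/(1-b^2)=0 .
\]
Hence $F'(x)=\log\varsigma=\log\chi(x+c)-\log x$.

By \eqref{ell}, the centering of $\cL_k$ is minus the second difference of $\Lambda_w$ in $s$ at $s=k$. It equals the second difference of $\nu\log\nu$ at $\nu_k$, plus $n\gamma_k(\vartheta)$, plus $O(\vartheta^2+1/n)$. Lemma~\ref{l2} gives the first assertion. The bounds on $\gamma_k$ follow from
\[
(2\chi-1-\vartheta^2)\chi'(y)=-2\vartheta^2c^2/y^3 .
\]
If $\vartheta\to0$, then $\Delta(\cF)/n=c|\vartheta|\to0$. So \eqref{mc} holds, and the last assertion follows. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $r$ be an even trigonometric polynomial of degree at most $D$ with values in $[0,1]$. The partial sums of $1\{2\pi j/n\in\cF(r)\}-r(2\pi j/n)$ over $1\le j<n/2$ are bounded by one. Summation by parts gives
\begin{equation}\label{thin}
\sum_{\theta\in\cF(r)}\cos a\theta=n\widehat r_a+O(1+a),\qquad0\le a\le n/2 .
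\end{equation}
Every candidate thus has $m=(q+1)p+O(1)$. So Lemma~\ref{l1} applies to the window $[1,q]$, as do \eqref{teI} without error term and \eqref{conv}.

For this window, with $u=1$, $Q_1=0$ and $Q_2=I$, we have $\mathbf P_b=-JG_{22}J^\top$ on $\Omega$. There are at most $(2n+1)^D\le\exp(K\log^3n)$ candidates. By \eqref{good}, $\Omega$ holds for all of them with probability tending to one. The truncation changes all the sums in \eqref{crit} by $o_P(1)$, uniformly.

\medskip\noindent\emph{Step 1: uniform concentration.} Fix a candidate and $a\le2D$, and let $\phi=\tr\sJ_a^\top G_{22}$. On $\Omega$, by (i), Taylor's formula and $|z_\alpha|\le2n^{1/2-\delta}$, the quantity $\mathcal V$ of Lemma~\ref{a3} satisfies
\[
\mathcal V\le Kn^{1-2\delta}\Big\{1+\sum_\alpha(1+z_\alpha^2)\|V_\alpha\|_1^4\Big\}.
\]
By \eqref{V} and Hoeffding's inequality, the braces are at most $K$ outside probability $e^{-n^\delta}$. Everywhere, $\mathcal V\le n^K$. Lemma~\ref{a3} with $k=\lceil\log^4n\rceil$ and Markov's inequality give
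\[
\Pb\big(|\phi-\E\phi|>\tfrac12n^{1/2-\delta/2}\big)\le e^{-k}.
\]
A union bound and \eqref{one} show that, with probability tending to one, for all candidates,
\begin{equation}\label{unif}
\Big|{\rm cr}(b)-n\max_{1\le a\le2D}|\langle\sJ_a,\tM\rangle|\Big|\le n^{1/2-\delta/2}.
\end{equation}

\medskip\noindent\emph{Step 2: the minimum of the criterion is small.} Let $b_j$ be the integer nearest to $\tau_j$. Then $nr_b=(q+1)p+\psi+O(D)$. Since $\psi\ge-qp$ by Section~\ref{s414}, Assumption (e) shows that $b$ is a candidate for large $n$.

By \eqref{thin}, $|f_a|\le K(1+|a|)/n$ for all $a$. By \eqref{conv}, $\langle\sJ_a,W\rangle$ is within $K(1+|a|)/n$ of $\delta_{a0}$. As in \eqref{sol}, $\tM=\eps_qW+O(1/n)$. By \eqref{unif}, ${\rm cr}(b)\le n^{1/2-\delta/2}+KD$, which is below $\sqrt n/\log^4n$ for large $n$.

\medskip\noindent\emph{Step 3: a small criterion identifies the traces.} Let $b$ be any candidate with ${\rm cr}(b)\le n\xi$, where $\xi=n^{-1/2}/\log^4n$. By \eqref{unif}, $\langle\sJ_a,\tM\rangle=O(\xi)$ for $1\le|a|\le2D$. Taking traces in \eqref{sys} gives $\langle\sJ_0,\tM\rangle=\eps_q$. Hence $M^{-1}=\eta(\tM)=\eps_qI+O(\xi)$.

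By \eqref{teI}, $\tM^{-1}=I+\te(M)=\eps_q^{-1}W^{-1}+O(\xi)$. So $\langle\sJ_a,W\rangle=\delta_{a0}+O(\xi)$ for $|a|\le2D$. By \eqref{conv}, $\widetilde f_a=O(\xi)$ for $|a|\le2D$, and then $f_a=O(\xi)$ for $|a|\le D$. With \eqref{thin}, we conclude that with probability tending to one
\[
\max_{j\le D}|\widehat\tau_j-\tau_j|\le K\sqrt n/\log^4n .
\]
This also proves Remark~\ref{r2}.

\medskip\noindent\emph{Step 4: the selected set is independent of the data with high probability.} Let $\tau_j^\circ=v_n\lfloor\tau_j/v_n+\omega\rfloor$. Let $\cF^\circ$ be built from $\tau^\circ$ as $\widehat\cF$ is from $\widetilde\tau$. Given the data, $\widetilde\tau_j\ne\tau_j^\circ$ has probability at most $|\widehat\tau_j-\tau_j|/v_n$. Hence
\[
\Pb(\widehat\cF\ne\cF^\circ)\le KD/\log^3n+o(1)\to0 .
\]

Fix $\omega$, so that $\cF^\circ$ is nonrandom. The polynomial with coefficients $\tau^\circ$ equals $\psi+O(Dv_n)$. By (e) and $\psi\ge-qp$, the positive part in the definition of $\cF^\circ$ is inactive for large $n$. By \eqref{thin}, the set $\cF^\circ$ has
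\[
m=n-\max\psi+o(n),\qquad\Delta(\cF^\circ)\le v_n+KD=o(\sqrt n).
\]
It does not contain $0$, so it satisfies (d) with a larger constant. Theorem~\ref{t1} applies for each $\omega$, and dominated convergence gives \eqref{clt} for $\widehat\cF$. The rejection probability follows by summing over $k$. \qed

\section{Discussions}\label{s5}

The likelihood ratio statistics of a large VAR obey Wilks' law once the frequencies used in the regression reproduce the power sums of the companion eigenvalues. The coefficient matrices cannot be estimated consistently, but these sums can be estimated precisely enough. This yields a valid check of a fitted model.

Some questions remain open. Assumption (e) is stronger than the condition $n>(q+1)p$ under which the statistics exist, and we have no valid test in the gap between the two. The exhaustive search in Step 1 of Section~\ref{s3} takes quasi-polynomial time. By Remark~\ref{r2} a faster search is harmless if it succeeds, but we have not proved that one does. Our results are asymptotic, and the finite-sample behaviour of the test has not been studied. It would also be of interest to treat unit roots, and other functions of the sample partial canonical correlations.

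\appendix
\section{Mathematical Tools}

\begin{lemma}[Lytova and Pastur, 2009, Proposition 3.1]\label{a1}
Let $z$ be a random variable with values in an interval $[-B,B]$ and cumulants $\kappa_j$, and let $g$ be smooth. Then
\[
\Big|\E zg(z)-\sum_{j=0}^k\frac{\kappa_{j+1}}{j!}\E g^{(j)}(z)\Big|\le C_k\,\E|z|^{k+2}\sup_{[-B,B]}|g^{(k+1)}| .
\]
\end{lemma}

\begin{lemma}[Brailovskaya and van Handel, 2024, spectrum universality]\label{a2}
Let $X=Z_0+\sum_jZ_j$ be an $N\times N$ self-adjoint matrix, with $Z_0$ nonrandom and the $Z_j$ independent and centered. Let $X^g$ be Gaussian with the same mean and covariance. Put
\[
s_1^2=\|\E(X-Z_0)^2\|,\qquad s_2^2=\sup_{\|v\|=\|v'\|=1}\E|v^*(X-Z_0)v'|^2,\qquad s_3=\operatorname{ess\,sup}\max_j\|Z_j\| .
\]
For $x\ge0$, outside probability $Ne^{-x}$, the Hausdorff distance between the spectra of $X$ and $X^g$ is at most $C(s_2x^{1/2}+s_3^{1/3}s_1^{2/3}x^{2/3}+s_3x)$, where $C$ is universal.
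\end{lemma}

\begin{lemma}[Efron--Stein; Boucheron et al., 2005, Theorem 2]\label{a3}
Let $\phi$ be a function of independent variables $z_\alpha$. If $\phi_\alpha$ does not depend on $z_\alpha$, then $\E\|\phi-\E\phi\|^2\le\sum_\alpha\E\|\phi-\phi_\alpha\|^2$. For real $\phi$, let $\phi^{(\alpha)}$ be obtained by resampling $z_\alpha$, and put $\mathcal V=\sum_\alpha\E\{(\phi-\phi^{(\alpha)})^2\mid z\}$. Then $\|\phi-\E\phi\|_{L^k}\le C\sqrt k\,\|\sqrt{\mathcal V}\|_{L^k}$ for $k\ge2$.
\end{lemma}

\begin{lemma}[Szeg\H{o}; see Grenander and Szeg\H{o}, 1958, Chapter 5]\label{a4}
For a smooth positive $g$, the ratio $\det T_{k+1}(g)/\det T_k(g)$ decreases to $\exp\int\log g$. The difference $\log\det T_k(g)-k\int\log g$ is nonnegative and increases to $\sum_{j\ge1}j|\widehat{(\log g)}_j|^2$.
\end{lemma}

\section{Derivation of the mean and covariance \eqref{mc}}\label{appB}

We work under the hypotheses of Lemma~\ref{l3}. It suffices to argue along subsequences. So we assume that $c_n\to c$, that $m/n$ and the $\tau_j/n$ converge, and that all normalized traces below converge. We keep the symbols $\eps_s$ and $\rho$ for the limits. For $s\ge s'\ge d$ put
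\[
\cC_{ss'}(a,b)=\lim n^{-1}\tr(\Pi_sS^a\Pi_{s'}S^{-b}).
\]

\medskip\noindent\emph{The limit of $\cK$.} Consider windows of sizes $s\ge s'$ that start at lag $0$. By \eqref{sol}, $\mathcal A$ converges in trace norm to $\cC_{ss'}/(\eps_s\eps_{s'})$. By \eqref{sol} and \eqref{W},
\[
\mathcal B(a,b)=\eps_s\eps_{s'}\,\frac1n\sum_{\theta\in\cF}\frac{\cos(a-b)\theta}{\rho(\theta)^2}+o(1)\longrightarrow\eps_s\eps_{s'}\widehat{(1/\rho)}_{a-b},
\]
because $f_a\to0$ for each $a$. By \eqref{gap}, we may therefore replace $\cK$ in \eqref{mean} and \eqref{cov} by $\cC_{ss'}T(\rho)^{-1}$. This operator has its spectrum in $[0,1)$.

Shifting one window conjugates $\cC_{ss'}$ by a shift of $\ell^2(\mathbb Z)$, and exchanging the windows conjugates it by $\sF$. Both commute with $T(\rho)$. So the determinant depends only on $s$ and $s'$. A common shift of both windows changes nothing, so the first term of \eqref{mean} depends only on $s$.

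\medskip\noindent\emph{A block decomposition.} Let $\Pi_-$ be the projection on the coordinates $l<0$, and put $\Pi_s^\perp=I-\Pi_--\Pi_s$. Write $\simeq$ for equality up to $o(n)$ in trace norm. By \eqref{markov}, for $s\ge d$,
\[
\Pi_{s+1}\simeq\Pi_\circ+S\Pi_sS^{-1},\qquad S\Pi_s^\perp S^{-1}\simeq\Pi_{s+1}^\perp .
\]
Define
\[
\cD^-_{s'}(a,b)=\lim n^{-1}\tr(\Pi_-S^a\Pi_{s'}S^{-b}),\qquad\cD^+_{ss'}(a,b)=\lim n^{-1}\tr(\Pi_s^\perp S^a\Pi_{s'}S^{-b}).
\]
We have $n^{-1}\tr(\Pi_{s'}S^{a-b})\to\widehat\rho_{a-b}-\eps_{s'}\delta_{ab}$. Inserting $I=\Pi_s+\Pi_-+\Pi_s^\perp$ in this trace gives
\begin{equation}\label{split}
T(\rho)-\cC_{ss'}=\eps_{s'}I+\cD^-_{s'}+\cD^+_{ss'} .
\end{equation}
The terms on the right have four properties.
\begin{enumerate}
\item $\cD^-_{s'}(a,b)=0$ unless $a,b<0$, because $\Pi_-S^a\Pi_{s'}=0$ for $a\ge0$.
\item $\cD^+_{s's'}(a,b)=0$ unless $a,b>0$. Indeed, for $a\le0$ we have $S^{-a}\Pi^\perp_{s'}S^a\simeq\Pi^\perp_{s'-a}$, and $\Pi^\perp_{s'-a}\Pi_{s'}=0$. In the same way, $\cD^+_{ss'}(a,b)=\cD^+_{s's'}(a-s+s',b-s+s')$.
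\item $\cC_{s's'}$ commutes with $\sF$, by transposition inside the trace. So $\cD^+_{s's'}$ is the mirror image of $\cD^-_{s'}$.
\item $\cD^-_{s'+1}(a,b)=c\,\delta_{ab}1\{a<0\}+\cD^-_{s'}(a+1,b+1)$, by the recursion for $\Pi_{s'+1}$.
\end{enumerate}
Let $\mathcal R_s$ be the restriction of $\eps_sI+\cD_s^-$ to the negative integers. Since $\eps_{s+1}+c=\eps_s$, property 4 says that $\mathcal R_{s+1}=\mathcal R_s\oplus\eps_s$. Therefore \eqref{split} becomes
\begin{equation}\label{block}
T(\rho)-\cC_{ss'}=\mathcal R_d\oplus\diag\big(\eps_d,\dots,\eps_{s'-1},\underbrace{\eps_{s'},\dots,\eps_{s'}}_{s-s'+1},\eps_{s'-1},\dots,\eps_d\big)\oplus\mathcal R_d^\vee ,
\end{equation}
where $\mathcal R_d^\vee$ is the mirror image of $\mathcal R_d$. On the right-hand side the autoregressive coefficients enter only through $\mathcal R_d$, which does not depend on $s$ or $s'$.

\medskip\noindent\emph{The covariance.} The operator $\cC_{ss'}$ is of trace class, and the inverses of the finite sections of $T(\rho)$ converge strongly. So $\det\{I-\cC_{ss'}T(\rho)^{-1}\}$ is the limit of the ratio of the determinants of the finite sections of $T(\rho)-\cC_{ss'}$ and of $T(\rho)$.

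Take the section formed by the middle block of \eqref{block}, of length $s+s'-2d+1$, and $N$ further indices on each side. Let $N\to\infty$. By Lemma~\ref{a4},
\[
-2\log\det\{I-\cC_{ss'}T(\rho)^{-1}\}=C_0+2(s+s')\!\int\!\log\rho-2(s-s'+1)\log\eps_{s'}-4\sum_{j=d}^{s'-1}\log\eps_j ,
\]
where $C_0$ is finite and does not depend on $s$ or $s'$. Call this quantity $C(s,s')$, and extend it symmetrically to $s<s'$. Its contribution to the covariance of $\ell_k$ and $\ell_{k'}$ is
\[
C(k+1,k'+1)-C(k,k'+1)-C(k+1,k')+C(k,k').
\]
The first two terms of $C$ cancel in this expression. For $k>k'$ it equals $2\log(\eps_{k'}/\eps_{k'+1})$. For $k=k'$ it equals
\[
-2(\log\eps_{k+1}+2\log\eps_k-4\log\eps_k+\log\eps_k)=2\log(\eps_k/\eps_{k+1}).
\]

\medskip\noindent\emph{The mean.} For $s=s'$ the operator $\cK$ commutes with $\sF$. So the first term of \eqref{mean} is half the difference of $\log\det(I-\cK)$ on the even sequences and on the odd sequences.

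Use the sections $[-N,N]$. By \eqref{block}, the even and odd determinants of $T(\rho)-\cC_{ss}$ differ exactly by the central entry $\eps_s$. The corresponding ratio for $T(\rho)$ does not depend on $s$. Hence this term equals $\frac12\log\eps_s$ plus a constant that does not depend on $s$. Its contribution to $\ell_k$ is $\frac12\log(\eps_{k+1}/\eps_k)$. This completes the proof of \eqref{mc}.

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Bai, Z. D., Jiang, D., Yao, J. and Zheng, S. (2013). Testing linear hypotheses in high-dimensional regressions. \emph{Statistics} {\bf 47}, 1207--1223.
\item Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} {\bf 32}, 553--605.
\item Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. Roy. Statist. Soc. B} {\bf 36}, 192--236.
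\item Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} {\bf 33}, 514--560.
\item Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} {\bf 34}. arXiv:2201.05142.
\item Bykhovskaya, A. and Gorin, V. (2022a). Cointegration in large VARs. \emph{Ann. Statist.} {\bf 50}, 1593--1617.
\item Bykhovskaya, A. and Gorin, V. (2022b). Asymptotics of cointegration tests for high-dimensional VAR($k$). arXiv:2202.07150.
\item Chang, J., He, J., Li, W. and Lin, C. (2026). An adaptive $L_2$-type test for high-dimensional white noise. arXiv:2609.33418.
\item Chang, J., Yao, Q. and Zhou, W. (2017). Testing for high-dimensional white noise using maximum cross-correlations. \emph{Biometrika} {\bf 104}, 111--127.
\item Engle, R. F. (1974). Band spectrum regression. \emph{Internat. Econom. Rev.} {\bf 15}, 1--11.
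\item Grenander, U. and Szeg\H{o}, G. (1958). \emph{Toeplitz Forms and Their Applications}. University of California Press.
\item Hachem, W., Loubaton, P. and Najim, J. (2008). A CLT for information-theoretic statistics of Gram random matrices with a given variance profile. \emph{Ann. Appl. Probab.} {\bf 18}, 2071--2130.
\item Hazarika, J. and Paul, D. (2026). CLT for linear spectral statistics of sample covariances of superimposition of separable covariance components. arXiv:2611.34323.
\item Hosking, J. R. M. (1980). The multivariate portmanteau statistic. \emph{J. Amer. Statist. Assoc.} {\bf 75}, 602--608.
\item Killip, R. and Nenciu, I. (2004). Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} {\bf 2004}, 2665--2701.
\item Li, W., Li, Z. and Yao, J. (2018). Joint CLT for eigenvalue statistics from several dependent large dimensional sample covariance matrices with application. arXiv:1801.06634.
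\item Li, Z., Lam, C., Yao, J. and Yao, Q. (2019). On testing for high-dimensional white noise. \emph{Ann. Statist.} {\bf 47}, 3382--3412.
\item Lytova, A. and Pastur, L. (2009). Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} {\bf 37}, 1778--1840.
\item Onatski, A. and Wang, C. (2018). Alternative asymptotics for cointegration tests in large VARs. \emph{Econometrica} {\bf 86}, 1465--1478.
\item Quenouille, M. H. (1949). Approximate tests of correlation in time-series. \emph{J. Roy. Statist. Soc. B} {\bf 11}, 68--84.
\item Ren, J., Han, X., Yang, Q. and Chen, Y. (2026). Central limit theorem for linear spectral statistics of high-dimensional separable covariance matrices under general conditions. arXiv:2612.01336.
\item Thompson, A. C. (1963). On certain contraction mappings in a partially ordered vector space. \emph{Proc. Amer. Math. Soc.} {\bf 14}, 438--443.
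\item Tiao, G. C. and Box, G. E. P. (1981). Modeling multiple time series with applications. \emph{J. Amer. Statist. Assoc.} {\bf 76}, 802--816.
\item von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} {\bf 24}, paper 75.
\end{list}

\end{document}
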